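# Breaking the Factor 3 for Polynomial-Time EFX Allocation of Chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm that computes a complete 2.998-EFX allocation of indivisible chores, for any number of agents with nonnegative additive costs. The best previous polynomial-time guarantee was $3+\varepsilon$, with running time polynomial in $1/\varepsilon$. The earlier algorithms round an approximate market equilibrium. Ours searches over prices and integral allocations together, and uses the curvature of the market potential to get below 3.

## 1. Introduction

A set $M$ of $m$ chores is to be divided among a set $N$ of $n$ agents. Agent $i$ has an additive cost function $c_i$ with nonnegative rational values. A complete allocation $X=(X_i)_{i\in N}$ is a partition of $M$. It is **$\lambda$-EFX** if
$$c_i(X_i\setminus\{g\})\le\lambda\,c_i(X_j)\qquad\text{for all } i,j\in N,\ g\in X_i .$$

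**Previous results.** Exact EFX allocations need not exist (He and Tao [6]). Garg, Murhekar and Qin [3] proved that 4-EFX allocations exist, using earning-restricted equilibria. Garg and Murhekar [4] improved the factor to 2, using a fixed-point result of Mahara [5]. Neither proof gives a polynomial-time algorithm for general $n$.

In polynomial time, Zhou and Wu [7] obtained the factor $O(n^2)$. The best known factor is $3+\varepsilon$, due independently to Qin, Fang, Li, Liu and Chen [1] and to Murhekar [2]. The authors of [1] also show that 3 is tight for their algorithm.

**New result.**

> **Theorem 1.** For nonnegative rational additive costs, a complete $2.998$-EFX allocation can be computed deterministically in time polynomial in the input length.

To our knowledge, this is the first polynomial-time guarantee that is at most 3. The numerical gain is small, and we have not optimized the constants. Whether the existential factor 2 can be reached in polynomial time remains open.

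**Idea.** In the earlier algorithms, after scaling, every agent earns 2 and every chore pays at most 1. Rounding changes an income by up to 1 in either direction, which gives the ratio 3.

We use an income slightly below 2 and try to give everyone a bundle of price at least 1, allowing mildly inefficient assignments. If this fails, either a large price change improves a potential, or the instance has a special structure: once the expensive chores are set aside, most agents have much spare capacity.

In the latter case we run an ascending auction on the cheap chores, followed by a descending auction that places the expensive ones. The ascending auction may decrease the potential. However, few agents take part in it, and the loss is paid for by the convexity of the potential under uniform scaling of prices.

**Credit.** Our potential is a discrete, Lagrangian form of the one in [1]; related programs appear in [2, 11]. Lemma 2 is the chore-swap argument of [3, 4], extended to two swap chores per agent in [1]. We include a short proof. Choosing recipients of swap chores by counting is in the spirit of [2]. Our "lean" bundles come from price-EF1 [9], and the labels in Section 4 follow push–relabel [10].

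We use one result without proof: *for additive costs and $m\le2n$, an exact EFX allocation can be computed in polynomial time* (Kobayashi, Mahara and Sakamoto [8]).

## 2. Preliminaries

### Constants

Fix
$$r=1+10^{-6},\qquad \alpha=\ln r,\qquad \lambda=2.9979,\qquad E=\lambda-1,\qquad \rho=\lambda-2,$$
$$z=\lceil 0.22/\alpha\rceil,\quad \kappa=r^z,\qquad y=\lfloor \ln(1/0.89)/\alpha\rfloor,\quad \sigma=r^{-y},\qquad \theta=0.97\,\sigma .$$
Then $\alpha<10^{-6}$ and
$$0.22\le z\alpha<0.220001,\qquad \kappa<1.25,\qquad y\alpha>0.11653,$$
$$0.89\le\sigma<0.890001,\qquad 0.8633\le\theta<\rho,\qquad \lambda\theta>2.58>2\kappa .$$

### Rounding the costs

Scale each agent's costs to integers. Let $c'_i(g)$ be the least integer power of $r$ that is at least $\max\{c_i(g),10^{-6}/m\}$. If $X$ is $\lambda$-EFX for $c'$, then
$$c_i(X_i\setminus\{g\})\le\lambda r\,\bigl(c_i(X_j)+10^{-6}\bigr).$$
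If $c_i(X_j)=0$, the left side is an integer below 1, so it is zero. Otherwise the right side is at most $\lambda r^2c_i(X_j)\le 2.998\,c_i(X_j)$.

It therefore suffices to find a $\lambda$-EFX allocation when **all costs are powers of $r$ in $[r^{-K},r^K]$**, with $K$ polynomial in the input length. By [8] we may also assume **$m>2n$**.

### Certificates

Given thresholds $\tau_1,\dots,\tau_n>0$, call a set $B$ of chores **heavy** if $c_j(B)\ge\tau_j$ for every agent $j$. Put $\hat c_i(g)=\tau_i$ if $\{g\}$ is heavy, and $\hat c_i(g)=c_i(g)$ otherwise. Extend $\hat c_i$ additively, and note that $\hat c_i\le c_i$.

A **certificate** is a complete allocation $X$ with thresholds $\tau$ such that, for every $i$, the bundle $X_i$ is heavy and $\hat c_i(X_i)\le\lambda\tau_i$.

**Lemma 2.** *From a certificate one can compute a $\lambda$-EFX allocation in polynomial time.*

*Proof.* Let $X_i$ consist of $\nu_i$ heavy chores and a remainder $S_i$. Then $c_i(S_i)\le(\lambda-\nu_i)\tau_i$.

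Collect all heavy chores and order the agents with $\nu_i\ge1$. In this order, each agent $i$ picks her $\nu_i$ cheapest remaining heavy chores. Let $d_i$ be the largest cost she picks. Every chore picked later costs her at least $d_i$.

Now give these agents one turn each, in the same order. The *candidates* of agent $i$ are her $\nu_i$ picked chores and the current bundles of the other agents. She selects the $\nu_i$ cheapest candidates, breaking ties in favour of her picked chores. Her new bundle is $S_i$ together with the selected candidates. Each agent whose bundle she selected receives one of her unselected chores as a singleton.

All bundles remain heavy throughout. Agent $i$ never selects the bundle of a later agent, since it costs her at least $d_i$. So every agent still holds her picked chores at her turn. An agent whose bundle is ever selected ends with a singleton and satisfies EFX.

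Consider an agent $i$ whose bundle is never selected. If $\nu_i=0$, her cost is at most $\lambda\tau_i$, and every bundle costs her at least $\tau_i$.

If $\nu_i\ge1$, let $\mu\in[\tau_i,d_i]$ be the largest cost of a candidate she selected. Her cost is at most $(\lambda-\nu_i)\tau_i+\nu_i\mu\le\lambda\mu$. Just after her turn, every other bundle costs her at least $\mu$. This remains true, because each bundle formed later contains either such a bundle or a chore picked after hers. ∎

## 3. Prices and the potential

For $u\in\mathbb Z^n$, define the **price** and **capped price** of a chore by
$$p_u(g)=\min_i r^{u_i}c_i(g),\qquad q_u(g)=\min\{p_u(g),1\}.$$
Extend both additively and put $Q(u)=q_u(M)$. We drop the subscript $u$ when it is clear.

A chore is **high** if $p(g)\ge1$, and **low** otherwise. It is **tight** for $i$ if $r^{u_i}c_i(g)=p(g)$. All these quantities are powers of $r$. Hence a low chore has $rp(g)\le1$, and a chore that is not tight for $i$ has $r^{u_i}c_i(g)\ge rp(g)$.

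The **load** of $g$ on agent $i$ is
$$b_i(g)=\begin{cases}1&\text{if $g$ is high},\\ r^{u_i}c_i(g)&\text{if $g$ is low}.\end{cases}$$
Call $g$ **admissible** for $i$ if $b_i(g)=q(g)$, that is, if $g$ is high or tight for $i$. A possibly partial allocation $Y$ is **near-tight** if $b_i(g)\le\kappa q(g)$ whenever $g\in Y_i$. Unallocated chores form the **pool**. We write $Y_U=\bigcup_{i\in U}Y_i$.

If thresholds satisfy $\tau_j\le r^{-u_j}$ for all $j$, the definitions give
$$q(B)\ge1\ \Rightarrow\ B\text{ is heavy},\qquad\text{and}\qquad \hat c_i(g)\le r^{-u_i}b_i(g).\tag{1}$$

Define $\varphi(r^j)=\sum_{l<j}\min\{r^l,1\}$, so that $\varphi(rp)-\varphi(p)=\min\{p,1\}$. The **potential** is
$$\Phi(u)=\sum_{g\in M}\varphi(p_u(g))-E\sum_{i\in N}u_i .$$
Let $\mathbf 1_S$ be the indicator vector of $S\subseteq N$, and let $\mathbf 1=\mathbf 1_N$. Then
$$\Phi(u+\mathbf 1)-\Phi(u)=Q(u)-En.\tag{2}$$

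Call $u$ **balanced** if $Q(u-\mathbf 1)<En\le Q(u)$. The function $Q$ is nondecreasing in each coordinate, and $Q(u+s\mathbf 1)$ goes from $0$ to $m>En$ as $s$ increases. So every $u$ has a unique **balanced shift** $u+s\mathbf 1$. By (2), this shift minimizes $\Phi$ among all shifts of $u$.

Theorem 1 will follow by iterating the next statement.

**Proposition 3.** *Given a balanced $u^*$, one can find either a certificate or a balanced $u'$ with $\Phi(u')\ge\Phi(u^*)+1$. The time is polynomial in $n$, $m$, $K$ and $\|u^*\|_\infty$.*

## 4. Two transfer procedures

In this section $u$ is fixed.

Given a level $\ell>0$, agent $i$ is **short** if $q(Y_i)<\ell$. She is **$\ell$-lean** if $Y_i$ is empty, or if removing a chore of largest price leaves capped price below $\ell$.

Given a relation specifying which chores are *eligible* for which agents, a **take** is a move in which a short agent acquires one eligible chore, from the pool or from another agent. A short agent is $\ell$-lean, and takes preserve $\ell$-leanness.

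**Lemma 4 (Take).** *In polynomial time one can perform a sequence of takes after which either nobody is short, or we have a nonempty set $U$ such that:*

- *$U$ contains all short agents, and all its members are $\ell$-lean;*
- *every chore eligible for a member of $U$ belongs to $Y_U$.*

*Proof.* Give every agent label $0$ and the pool label $-1$. While some short agent has label below $n$, she takes an eligible chore from a holder of smaller label. If there is no such chore, she increases her label by one. There are at most $n^2$ label increases. There are at most $mn$ takes, since each take increases the label of the chore's holder.

Suppose short agents remain. They have label $n$, so some $d\in\{0,\dots,n-1\}$ is no agent's label. Let $U$ be the set of agents with label above $d$. Each member of $U$ was short at some time, so she is $\ell$-lean.

When a member of $U$ last increased her label, all her eligible chores had holders of label at least $d$. This persists. Since no agent ends with label $d$, these holders are in $U$. ∎

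Given capacities $B_i$, agent $i$ is **overloaded** if $b_i(Y_i)>B_i$. A **give** is a move in which an overloaded agent passes one chore to an agent for whom it is admissible.

**Lemma 5 (Give).** *In polynomial time one can perform a sequence of gives after which either nobody is overloaded, or we have a set $S$ such that:*

- *every chore in $Y_S$ is admissible for its holder and for no agent outside $S$;*
- *$q(Y_i)>B_i-1$ for all $i\in S$, and $q(Y_i)>B_i$ for some $i\in S$.*

*Proof.* Start with all labels $0$. An overloaded agent looks for one of her chores that is either inadmissible for her or admissible for an agent of smaller label. She passes it to an agent of minimum label among those for whom it is admissible. If she has no such chore, she increases her label by one.

Stop when nobody is overloaded or some label reaches $n$. After its first move, a chore moves again only after its holder's label has increased. So there are at most $m(n^2+1)$ gives.

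Consider an agent with label $e\ge1$. All her chores are admissible for her, and only for agents of label at least $e-1$. This held when she last increased her label, and it holds for each chore she has received since. Also $q(Y_i)=b_i(Y_i)>B_i-1$, because she was overloaded at that time, and each later give removed load at most 1 from an overloaded bundle.

If a label reaches $n$, choose an unused label $d\in\{0,\dots,n-1\}$ and let $S$ be the set of agents with label above $d$. The agent with label $n$ is overloaded, so $S$ has both properties. ∎

## 5. The ascending auction

The procedure $\mathrm{Raise}(u^0,Y^0,t)$ takes a vector $u^0$ with $Q(u^0)<En$, a possibly partial allocation $Y^0$ that is near-tight at $u^0$, and a number $t\in[\theta,1]$. It starts from $(u,Y)=(u^0,Y^0)$ and never changes the pool. Throughout, put
$$t_i=\min\{1,\ t\,r^{u_i-u_i^0}\}.$$
It repeats the following steps.

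1. If $Q(u)\ge En$, stop with **overflow**.
2. Apply Lemma 5 with $B_i=\lambda t_i$. If nobody is overloaded, stop with **fit**.
3. Otherwise replace $u$ by $u+\mathbf 1_S$. This is a *raising step*.

**Lemma 6.** *Raise makes $O(n)$ raising steps and keeps $Y$ near-tight. Let $J$ be the number of raising steps, and let $R=\{i:u_i>u_i^0\}$ at the end. Then:*

**(a)** *Every agent has $Y_i\supseteq Y_i^0$ or $q(Y_i)\ge1$.*

**(b)** *There are numbers $s_i\in[t,1]$, for $i\in R$, such that $q(Y_i)>\lambda s_i-1$ and*
$$\alpha\bigl(\Phi(u)-\Phi(u^0)-J\bigr)\ \ge\ -\lambda\sum_{i\in R}\Bigl(\ln\frac{s_i}{t}-s_i+t+\alpha(1-t)\Bigr).$$

**(c)** *On overflow, $u$ is balanced and $J\ge1$.*

**(d)** *On fit, put $\tau_i=t_ir^{-u_i}$. Every set $B$ with $p_{u^0}(B)\ge t$ or $q_u(B)\ge1$ is heavy. If $Y^0$ is complete and $q_{u^0}(Y_i^0)\ge t$ for all $i$, then $(Y,\tau)$ is a certificate.*

*Proof.* A raising step multiplies the price of every chore in $Y_S$ by $r$. Indeed, a low chore in $Y_S$ is tight only for members of $S$, and if $Y_S$ contains a high chore then $S=N$. No price falls, and the weighted costs of agents outside $S$ are unchanged. So the step preserves near-tightness, and a chore admissible for its holder remains so. Gives also preserve near-tightness.

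Some member of $S$ holds at most one high chore. If $S\ne N$, no member holds any, and if $S=N$ this follows from $Q(u)<2n$. That member's low chores have total price above $\lambda\theta-2>1/2$. Thus each raising step increases $Q$ by at least $(r-1)/2$, and $J=O(n)$.

(a) An agent who gives away a chore had load above $\lambda t>2\kappa$ and loses load at most $\kappa$. By near-tightness she keeps capped price above 1. Nothing else decreases $q(Y_i)$.

(b) Let $s_i$ be the value of $t_i$ just before agent $i$ was last raised. At that time $q(Y_i)>\lambda s_i-1$. From then on she holds only admissible chores, so later gives preserve this inequality.

By Lemma 5 and $E=\lambda-1$, a raising step changes $\Phi$ by at least
$$q(Y_S)-E|S|\ \ge\ 1-\lambda\sum_{i\in S}(1-t_i).$$
The successive terms $1-t_i$ for agent $i$ are $(1-tr^j)^+$, for $j=0,1,\dots$. The first is $1-t$. The others sum to at most
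$$\frac1\alpha\int_0^{\ln(s_i/t)}(1-te^\xi)\,d\xi=\frac1\alpha\Bigl(\ln\frac{s_i}t-s_i+t\Bigr).$$

(c) We have $J\ge1$ because $Q(u^0)<En$. If $S$ is the last set raised, then $Q(u-\mathbf 1)\le Q(u-\mathbf 1_S)<En$.

(d) We have $\tau_j\le t\,r^{-u_j^0}$ and $\tau_j\le r^{-u_j}$ for all $j$, which gives the first claim. Under the additional hypothesis, (a) shows that every bundle is heavy. Finally, (1) gives $\hat c_i(Y_i)\le r^{-u_i}\lambda t_i=\lambda\tau_i$. ∎

## 6. Proof of Proposition 3

Put $v=u^*-\mathbf 1$. Then $Q(v)<En$, and $\Phi(v)>\Phi(u^*)$ by (2). Call a chore **small** if $p_v(g)<0.97$. This classification stays fixed when prices change.

The algorithm has five steps. It stops as soon as it has one of the two required outputs.

### Step 1: Try to give everyone capped price 1

Work at $v$, and call $g$ eligible for $i$ if $b_i(g)\le\kappa q(g)$. Assign each chore to an agent for whom it is tight, and apply Lemma 4 at level $1$. The resulting allocation $X$ is complete and near-tight.

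If nobody is short, run $\mathrm{Raise}(v,X,1)$. A fit gives a certificate by Lemma 6(d). An overflow gives a balanced $u$ with $\Phi(u)\ge\Phi(v)+1$, by Lemma 6(b) and (c). In both cases we are done.

Otherwise Lemma 4 returns a set $U$. High chores are eligible for everyone, so they all lie in $X_U$. A 1-lean agent holds at most one of them. Hence
$$\text{at most $n$ chores are high at $v$.}\tag{3}$$

### Step 2: Try a large price change

The **jump test** for $U$ computes the balanced shift $u'$ of $u^*+z\mathbf 1_{N\setminus U}$. It succeeds if $\Phi(u')\ge\Phi(u^*)+1$, and then we are done. Failure forces the following structure.

**Lemma 7.** *Work at $v$. Let $X$ be a complete allocation. Let $U\neq\emptyset$ be a set of 1-lean agents that holds every chore eligible for one of its members. Let $n_0$ be the number of agents in $U$ who hold no non-small chore, and let $W$ be the total price of the small chores held outside $U$. If the jump test for $U$ fails, then*
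$$q_v(X_U)>1.99\,|U|\qquad\text{and}\qquad n_0+W\le0.09\,|U|.$$

*Proof.* Write $p=p_v$ and $q=q_v$, so prices at $u^*$ are $rp$. Write $u'=u^*+z\mathbf 1_{N\setminus U}-x\mathbf 1$. Here $x\ge0$, because $Q(u^*+z\mathbf 1_{N\setminus U})\ge En$.

Since $u^*$ is balanced, there are numbers $\tilde q(g)\in[q_v(g),q_{u^*}(g)]$ with sum exactly $En$. For integers $j$, define
$$\Gamma_g(j)=\varphi(r^{j+1}p(g))-\varphi(rp(g))-j\,\tilde q(g).$$
The increments of $\varphi$ above $rp(g)$ are at least $\tilde q(g)$, and those below are at most $\tilde q(g)$. So $\Gamma_g(j)\ge0$.

A chore outside $X_U$ is eligible for no member of $U$. It is therefore low, and $r^{v_i}c_i(g)>\kappa p(g)$ for every $i\in U$. So the move from $u^*$ to $u'$ multiplies its price by $r^{z-x}$. Every other price is multiplied by at least $r^{-x}$. Using $\tilde q(M)=En$, we obtain
$$\Phi(u')-\Phi(u^*)\ \ge\ z\bigl(E|U|-\tilde q(X_U)\bigr)+G,$$
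where
$$G=\sum_{g\notin X_U}\Gamma_g(z-x)+\sum_{g\in X_U}\Gamma_g(-x).$$

Put $\Delta=2|U|-q(X_U)$. A 1-lean agent has capped price below 2, and below $1.97$ if all her chores are small. Hence $\Delta\ge0.03\,n_0$. Also $\tilde q(X_U)\le r\,q(X_U)\le2r|U|-\Delta$, and $2r-E=0.002102$. Failure of the test therefore gives
$$\alpha G+z\alpha\,\Delta\ <\ \alpha+0.002102\,z\alpha\,|U|\ <\ 0.000464\,|U|.\tag{4}$$
In particular $\Delta<0.01|U|$, which is the first claim.

Each member of $U$ holds at most one high chore. So the low chores in $X_U$ have total price above $0.99|U|$. Suppose that $(x-1)\alpha\ge0.032$. Then each such chore satisfies
$$\alpha\,\Gamma_g(-x)\ \ge\ \alpha\,p(g)\sum_{l=0}^{x-1}(1-r^{-l})\ \ge\ p(g)\int_0^{0.032}(1-e^{-\xi})\,d\xi\ >\ 0.0005\,p(g),$$
which contradicts (4). Hence $(x-1)\alpha<0.032$, and so $(z-x-1)\alpha>0.187$.

A small chore has $\tilde q(g)\le rp(g)$ and $1-rp(g)\ge0.03\,p(g)$. Therefore
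$$\begin{aligned}
\alpha\,\Gamma_g(z-x)&\ge\alpha\sum_{l=0}^{z-x-1}\bigl(\min\{r^{l+1}p(g),1\}-rp(g)\bigr)\\
&\ge\alpha\,p(g)\sum_{l=0}^{z-x-1}\min\{l\alpha,\,0.03\}\\
&\ge p(g)\int_0^{0.187}\min\{\xi,\,0.03\}\,d\xi\ =\ 0.00516\,p(g).
\end{aligned}$$
Now (4) gives $0.00516\,W+0.0066\,n_0<0.000464\,|U|$, which implies the second claim. ∎

Suppose the jump test for $U$ fails. Starting from $X$, apply Lemma 4 again at $v$, with the same eligibility and level $0.97$. If it returns a set $U'$, the members of $U'$ are $0.97$-lean and have capped price below $1.97$ each. By Lemma 7 the jump test for $U'$ then succeeds, and we are done.

Otherwise we have a complete near-tight allocation $X'$ with $q_v(X'_i)\ge0.97$ for all $i$. Let $w_i$ and $w'_i$ be the total prices, at $v$, of the small chores in $X_i$ and $X'_i$. We claim that
$$\sum_{i\in N}(w'_i-1)^+\le0.09\,n.\tag{5}$$

To prove this, call an agent *plain* if she holds no non-small chore. An agent who is short at level $0.97$ is plain. So a take at this level never increases the number of plain agents.

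An agent who is 1-lean in $X'$ contributes at most 1 to (5) if she is plain, and 0 otherwise. An agent who is not 1-lean in $X'$ lies outside $U$ and took nothing in the second run, so $w'_i\le w_i$. The left side of (5) is therefore at most
$$n_0+\#\{i\notin U: i\text{ is plain in }X\}+\sum_{i\notin U}(w_i-1)^+ .$$
An agent outside $U$ who is plain in $X$ has $w_i\ge1$, since she is not short at level 1. So this expression is at most $n_0+W$, and Lemma 7 gives (5).

### Step 3: Auction the small chores

Put $u^0=v-y\mathbf 1$, so that $p_{u^0}=\sigma p_v$. Move all non-small chores to the pool, and let $Y_i^0$ be the set of small chores in $X'_i$. These chores are low at both $v$ and $u^0$, so $Y^0$ is near-tight at $u^0$.

Run $\mathrm{Raise}(u^0,Y^0,\theta)$. Suppose it ends at $(u^1,Y^1)$ after $J$ raising steps. The next lemma is the central estimate.

**Lemma 8.** *Whether the run ends in fit or overflow,*
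$$\Phi(u^1)\ \ge\ \Phi(v)+J+0.0003\,n/\alpha .$$

*Proof.* Put $A=En-Q(u^0)$. We bound the loss in the auction, and the gain from passing to $u^0$, in terms of $A$.

*The loss.* Let $R$ and $s_i$ be as in Lemma 6. We have $q_{u^0}(Y_i^0)=\sigma w'_i$. By Lemma 6(a), every agent ends with capped price at least $\sigma\min\{w'_i,1\}$. By Lemma 6(b), an agent $i\in R$ exceeds this amount by at least $\lambda s_i-1-\sigma$.

No price falls, and $Q(u^1)<rEn$. So the total capped price of the allocated chores grows by at most $A+(r-1)En$. Together with (5), this gives
$$\sum_{i\in R}(\lambda s_i-1-\sigma)\ \le\ A+(r-1)En+0.09\,\sigma n\ \le\ A+0.081\,n.\tag{6}$$

Next, every $s>0$ satisfies
$$\lambda\Bigl(\ln\frac s\theta-s+\theta+\alpha\Bigr)\le0.03\,(\lambda s-1-\sigma).\tag{7}$$
Indeed, the left side minus the right side is largest at $s=1/1.03$, where it equals
$$\lambda\,(\theta-1-\ln\theta+\alpha-\ln1.03)+0.03\,(1+\sigma).$$
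Since $\theta-1-\ln\theta<0.0103$ and $\ln1.03>0.02955$, this is less than $-0.0577+0.0568<0$.

Combining Lemma 6(b), (6) and (7),
$$\alpha\bigl(\Phi(u^1)-\Phi(u^0)-J\bigr)\ \ge\ -0.03\,A-0.00243\,n.\tag{8}$$

*The gain.* Put $L=y\alpha$ and
$$D(\xi)=En-\sum_g\min\{e^{-\xi}p_v(g),1\}.$$
The function $D$ is nondecreasing, and $D(L)=A$. By (2),
$$\alpha\bigl(\Phi(u^0)-\Phi(v)\bigr)=\alpha\sum_{l=1}^yD(l\alpha)\ \ge\ \int_0^LD(\xi)\,d\xi .$$

Let $\delta=En-Q(v)>0$, and let $V$ be the total price of the low chores at $v$. By (3), $\delta+V\ge En-n=\rho n$. We can write
$$D(\xi)=\delta+V\,(1-e^{-\xi})+\sum_{g\text{ high at }v}f_g(\xi),\qquad f_g(\xi)=1-\min\{e^{-\xi}p_v(g),1\}.$$
Apply the linear functional $f\mapsto\int_0^Lf-0.03\,f(L)$ to each term.

- The constant function 1 gives $L-0.03>0.00323$.
- The function $1-e^{-\xi}$ gives $L-1.03\,(1-\sigma)>0.11653-0.1133=0.00323$.
- Each $f_g$ is nonnegative and 1-Lipschitz. Its integral over $[L-0.03,L]$ is thus at least $0.03f_g(L)-0.00045$. So it gives at least $-0.00045$.

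By (3) there are at most $n$ terms of the last kind. Hence
$$\alpha\bigl(\Phi(u^0)-\Phi(v)\bigr)\ \ge\ 0.03\,A+(0.00323\,\rho-0.00045)\,n\ \ge\ 0.03\,A+0.00277\,n .$$
Adding (8) proves the lemma. ∎

If the run overflows, we are done by Lemmas 6(c) and 8. Assume that it ends in fit, with thresholds $\tau^1$ as in Lemma 6(d). Note that
$$\theta\,r^{-u_i^1}\le\tau_i^1\le r^{-u_i^1}.$$
Move every allocated chore that is high at $u^1$ to the pool. The resulting allocation $Y$ has three properties at $u=u^1$.

- **(P1)** Every $g\in Y_i$ satisfies $r^{u_i}c_i(g)\le\kappa p(g)$. Also $c_i(Y_i)\le\lambda\tau_i^1$.
- **(P2)** Every pool chore has price at least $\theta$ and is heavy for $\tau^1$.
- **(P3)** The number of bundles that are not heavy for $\tau^1$ is at most the number of pool chores.

Property (P1) holds because the run ended in fit and only low chores remain allocated. Property (P2) follows from Lemma 6(d), since non-small chores have $p_{u^0}(g)\ge\theta$.

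For (P3), consider an agent who contributed no chore to the pool, either before or after the run. She has $Y_i^0=X'_i$, so $p_{u^0}(Y_i^0)\ge\theta$. Her bundle is heavy by Lemma 6(a) and (d). Thus each agent with a non-heavy bundle contributed a distinct pool chore.

### Step 4: A descending auction

Starting from $u=u^1$, repeat the following. Apply Lemma 4 at level $\rho$, where a chore is now eligible for $i$ only if it is tight for $i$. If nobody is short, go to Step 5. Otherwise replace $u$ by $u-\mathbf 1_U$, where $U$ is the returned set. This is a *lowering step*.

Let $P$ be the current pool. We **interrupt** the process as soon as
$$|P|\ \le\ \#\{i: q(Y_i)<r\}.\tag{9}$$
This condition is checked at the start, after every single take, and after every lowering step.

**Invariants.** A lowering step divides by $r$ the prices of exactly those chores that are tight for a member of $U$. All of them lie in $Y_U$. This has three consequences.

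1. The inequality $r^{u_i}c_i(g)\le\kappa p(g)$ for $g\in Y_i$ is preserved. Takes preserve it too, so $Y$ stays near-tight.
2. The prices of pool chores never change.
3. The potential does not decrease. Members of $U$ are $\rho$-lean, so a lowering step changes $\Phi$ by at least $E|U|-q(Y_U)\ge(E-\rho-1)|U|=0$.

Until an interrupt, the pool is nonempty and contains a chore of price at least $\theta$. Hence $r^{u_i}\ge\theta r^{-K}$ for all $i$, and there are only polynomially many lowering steps.

**Lemma 9.** *An interrupt yields a certificate.*

*Proof.* Put $\tau_i=\max\{\tau_i^1,\ \theta r^{-u_i}\}$. Since $u\le u^1$, we have $\tau_i\le r^{-u_i}$, so (1) applies. Every pool chore is heavy, by (P2) and invariant 2.

We first show that at most $|P|$ bundles are not heavy. If the interrupt occurs at the start, then $\tau=\tau^1$ and this is (P3).

Otherwise, let $a$ be the right side of (9) just before the last operation. The pool then had at least $a+1$ chores. There are three cases.

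- After a take from the pool, $|P|\ge a$ and at most $a$ agents have $q(Y_i)<1$.
- After a take from another agent, $|P|\ge a+1$ and at most $a+1$ agents have $q(Y_i)<1$.
- After a lowering step, $|P|\ge a+1$ and at most $a$ agents have $q(Y_i)<1$, because capped prices fall by a factor of at most $r$.

By (1), every non-heavy bundle has $q(Y_i)<1$. This proves the claim.

By (9), we can now give the pool chores to distinct agents with $q(Y_i)<r$, including all agents with non-heavy bundles. The allocation becomes complete, and all bundles are heavy. It remains to bound $\hat c_i$ on each final bundle.

- Suppose $i$ receives a pool chore now. By (1) and near-tightness, her value is at most $\kappa r\cdot r^{-u_i}+\tau_i\le(\kappa r/\theta+1)\,\tau_i\le\lambda\tau_i$.
- Suppose she receives none now, but took a chore during Step 4. Then she is $\rho$-lean, so $q(Y_i)<2$. Her value is at most $2\kappa r^{-u_i}\le\lambda\theta r^{-u_i}\le\lambda\tau_i$.
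- Otherwise her bundle has only shrunk since the start of Step 4. By (P1), her value is at most $\lambda\tau_i^1\le\lambda\tau_i$. ∎

### Step 5: A final ascending auction

Suppose Step 4 ends at $u^2$ without an interrupt. Then $Q(u^2)\le Q(u^1)<En$ and $\Phi(u^2)\ge\Phi(u^1)$. Moreover, every agent has $q(Y_i)\ge\rho$.

Give each pool chore to an agent for whom it is tight, and run $\mathrm{Raise}(u^2,Y,\rho)$. A fit gives a certificate by Lemma 6(d).

On overflow we obtain a balanced $u'$. The function $\ln s-s$ is increasing on $[\rho,1]$, so Lemma 6(b) and (c) give
$$\alpha\bigl(\Phi(u')-\Phi(u^2)-1\bigr)\ \ge\ -\lambda n\Bigl(\ln\frac1\rho-1+\rho+\alpha\Bigr)\ >\ -0.0001\,n .$$
By Lemma 8, $\Phi(u')\ge\Phi(v)+1>\Phi(u^*)+1$.

Each of the five steps makes polynomially many transfers and changes the coordinates of $u$ by polynomial amounts. Balanced shifts can be found by scanning a polynomial range. All prices and potential values are rationals of polynomial bit length, so all comparisons can be made exactly. This proves Proposition 3. ∎

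## 7. Proof of Theorem 1

Round the costs as in Section 2. Start from the balanced shift of the zero vector, and apply Proposition 3 until it returns a certificate. Lemma 2 then gives a $\lambda$-EFX allocation for the rounded costs, which is $2.998$-EFX for the original costs. It remains to bound the number of rounds and the size of the vectors.

Let $u$ be balanced. Some chore is low at $u-\mathbf 1$, so $\min_iu_i\le K$. Also $Q(u)\ge1$, so $\min_iu_i\ge-K-\log_rm$. The initial vector has equal coordinates, and hence potential at least $-EnK$.

A balanced vector minimizes $\Phi$ among its shifts. Comparing with the shift whose least coordinate is zero gives
$$\Phi(u)\le m\,\varphi(r^K)=m\,(10^6+K).$$
Each round but the last increases $\Phi$ by at least 1. So there are $O(m(K+1))$ rounds.

Finally, at every balanced vector that starts a round, all prices are at most $r^{2K}$ and $\Phi(u)\ge-EnK$. Hence
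$$E\sum_iu_i\le m\,(10^6+2K)+EnK .$$
Together with the lower bound on $\min_iu_i$, this bounds $\|u\|_\infty$ by a polynomial in the input length. Every round therefore takes polynomial time. ∎
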